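# One Riemann surface for all quasinormal modes of a black brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the global structure of the complex spectral curves of the Schwarzschild-AdS$_{d+1}$ black brane. For every $d\geq3$, we prove that the curves of the shear, sound and scalar channels are irreducible. In the shear and sound channels, every quasinormal frequency is therefore an analytic continuation of the hydrodynamic series. We also prove that level-crossings are the only singularities of the dispersion relations, and that the radius of convergence in $\mathbf q^2$ of the $n$-th gapped mode grows as $n^{(d-2)/(d-1)}$, with a coefficient set by the black hole singularity. In $\mathcal N=4$ supersymmetric Yang-Mills theory, we establish the sound channel level-crossing at $\mathfrak q^2=\pm2i$ analytically and find its leading Puiseux coefficient in closed form.

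## 1 Introduction

Hydrodynamics describes the gapless poles of thermal response functions by series in the spatial momentum,

$$\omega_{\rm shear}=-iD\mathbf q^2+\cdots,\qquad \omega^\pm_{\rm sound}=\pm v_s|\mathbf q|-\tfrac i2\Gamma_s\mathbf q^2+\cdots .$$

Grozdanov, Kovtun, Starinets and Tadić [1, 2] treated these series as local branches of a complex spectral curve. They showed that the series converge when the curve is analytic at the origin, and traced the failure of convergence to level-crossings of quasinormal modes. We use their variables $\mathfrak w=\omega/2\pi T$ and $\mathfrak q^2=\mathbf q^2/(2\pi T)^2$. In strongly coupled $\mathcal N=4$ supersymmetric Yang-Mills (SYM) theory, they found numerically the radii $|\mathfrak q|=\sqrt2$ for sound and $|\mathfrak q|\approx1.49$ for shear, as well as the first few crossings of higher modes. In the BTZ black hole, by contrast, they found modes that touch without being exchanged.

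Do level-crossings link *every* mode to the hydrodynamic one, or does the curve fall into pieces? Can a dispersion relation have singularities of any other kind? Where do the crossings of the high modes lie?

Withers [3] recovered a gapped mode from a hydrodynamic series by Padé approximation. Grozdanov and Lemut [4] gave an algorithm that reconstructs all modes connected to a known mode by level-crossings. It yields the full spectrum only if the curve does not factorise, a condition they left unproved. The proposed reconstruction from pole-skipping points [5] also relies on connectedness. Other work has bounded radii of convergence using causality [6, 7] and computed individual dispersion relations by exact WKB methods [8]. The analogous connectedness problem for the quartic oscillator was raised by Bender and Wu [9] and solved by Eremenko and Gabrielov [10]. We know of no such theorem for a black hole.

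In this paper, we answer all three questions for the Schwarzschild-AdS$_{d+1}$ black brane with $d\ge3$. The results hold in every channel listed in section 2.

**Theorem 1.** *The spectral curve is irreducible. Thus every quasinormal frequency, at every complex momentum, is a value of the analytic continuation of any single mode. In the shear, sound and diffusion channels, the hydrodynamic series determines the entire spectrum.*

**Theorem 2.** *Each dispersion relation can be continued along every path in the $\mathfrak q^2$-plane. It stays finite, and its only singularities are algebraic branch points. Each hydrodynamic series has a finite, non-zero radius of convergence, with a level-crossing on its circle of convergence. The Taylor series in $\mathfrak q^2$ of the $n$-th pair of gapped modes has radius*

$$R_n=\frac{4}{d^2}\,(d-1)^{\frac d{d-1}}\,E_*\Big(nd\sin\frac\pi d\Big)^{\frac{d-2}{d-1}}\big(1+o(1)\big),\qquad n\to\infty, \tag{1.1}$$

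*where $0<E_*<\infty$ is the smallest modulus of a zero of the Stokes multiplier (3.3).*

**Theorem 3.** *In the sound channel of $\mathcal N=4$ SYM theory, the point $(\mathfrak q^2,\mathfrak w)=(2i,1-i)$ is exactly a square-root level-crossing. Near this point,*

$$\mathfrak q^2-2i=\kappa\,(\mathfrak w-1+i)^2+O\big((\mathfrak w-1+i)^3\big),\qquad \kappa=10\sum_{n=1}^\infty\frac{(-1)^{n-1}n}{n^2+1}-2-\frac{5\pi i}{\sinh\pi}. \tag{1.2}$$

Ref. [1] found an exact mode at this point, but could verify only numerically that the point is critical.

Our main tool is the limit of large frequency at fixed $\mathbf q^2/\omega^{(d-2)/(d-1)}$. At fixed momentum, high modes are known to be governed by the black hole singularity [11, 12]. Regimes in which the momentum grows with the mode number were recently classified in ref. [13]. Determinant formulas for the Stokes multipliers in such limits have also appeared (see ref. [14] and its ref. 12), and they rest on the relation of Dorey and Tateo [15]. We claim no priority for the scaling limit or for that relation. We derive both here because we need errors uniform in $\arg\omega$, and because we include the sound channel.

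Section 2 defines the spectral curves, and section 3 describes them at large frequency. Theorems 1, 2 and 3 are proved in sections 4, 5 and 6. The appendices contain the proofs of two analytic lemmas.

## 2 Spectral curves of the black brane

The background is

$$ds^2=\frac1{z^2}\Big(-f\,dt^2+d\mathbf x^2+\frac{dz^2}f\Big),\qquad f=1-z^d,\qquad 2\pi T=\frac d2 .$$

We write $s=\mathbf q^2$ and $\lambda=i\omega$. Each radial equation will have the form

$$(h^2f\phi')'=h^2\Big(s+U+\frac{\lambda^2}f\Big)\phi . \tag{2.1}$$

### 2.1 Scalar, shear and current channels

In these channels, the standard master equations [16, 17] correspond to

$$h=z^{\nu+1/2},\qquad U=\Big[\Big(\nu+\frac d2\Big)^2-\frac{(d-1)^2j^2}4\Big]z^{d-2}, \tag{2.2}$$

with the following parameters.

| Channel | $\nu$ | $j$ |
|---|---|---|
| Scalar of dimension $\Delta\ge d/2$ | $\Delta-d/2$ | $0$ |
| Shear | $d/2-1$ | $2$ |
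| Charge diffusion, $d\ge4$ | $d/2-2$ | $2(d-2)/(d-1)$ |
| Transverse current, $d\ge4$ | $d/2-1$ | $2/(d-1)$ |

The scalar channel of the energy-momentum tensor has $\Delta=d$. In every case, $\cos(\pi j/2)\neq0$. The normalisable solution has $\phi(0)=1$ and $\phi'(0)=0$, and it is entire in $(s,\lambda)$. For $d=4$, the variables of ref. [1] are $Z_3\propto z^4\phi$ and $Z_1\propto z^3f\phi'$.

### 2.2 Sound channel

The sound master equation, eq. (3.9) of ref. [18], is (2.1) with

$$h=\frac{z^{(d-3)/2}}\Lambda,\qquad U=-\frac{d(d-2)\,s\,z^{d-2}}\Lambda,\qquad \Lambda=s+\frac{d(d-1)}2z^{d-2}, \tag{2.3}$$

and with a Neumann condition at $z=0$. We also need a form that is linear in $s$. Define

$$N=-\lambda^2+\frac{d(d-1)}2z^{d-2}-\frac{d(d-2)}4z^{2d-2},\qquad \rho=\Lambda' .$$

Then $N'=f\rho$, and $K\equiv N-f\Lambda=-\lambda^2-sf+f'^2/4$. Consider the system

$$y'=\frac{\Lambda\Pi}{\rho f^2},\qquad v'=-\frac{N\Pi}{\rho f^2},\qquad \Pi=Ny+\Lambda v . \tag{2.4}$$

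It implies $\Pi'=\rho(fy+v)$. Differentiating $\Pi/\Lambda$ and $\Pi/N$ gives

$$\Big(\frac{\rho f^2y'}{\Lambda^2}\Big)'+\frac{\rho K}{\Lambda^2}\,y=0,\qquad \Big(\frac{\rho f^2v'}{N^2}\Big)'+\frac{\rho K}{N^2}\,v=0 .$$

For $\phi=\sqrt f\,y$, the first equation is the master equation (2.3). For $\phi=\sqrt f\,v$, the second is (2.1) with

$$h=\frac{z^{(d-3)/2}}N,\qquad U=\frac{f''}2+\frac{f'h'}h . \tag{2.5}$$

We use (2.5) unless stated otherwise, and set $\nu=d/2-2$ and $j=0$ in this channel. The zeros of $N$ and $\Lambda$ are not singular points of (2.4), so they produce no monodromy.

The normalisable solution has $(y,v,\Pi)=(-s,-\lambda^2,0)$ at $z=0$. It is obtained by iterating the three equations for $y'$, $v'$ and $\Pi'$, which preserve $\Pi-Ny-\Lambda v=0$. It is entire in $(s,\lambda)$. For $d=4$, the variable of ref. [1] is $Z_2\propto\sqrt f(\omega^2y+sv)$, and its Dirichlet condition is $\Pi(0)=0$.

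### 2.3 The exact spectral curve

Set $x=\int_0^z dz/f$ and $\psi=h\phi$. Eq. (2.1) becomes

$$\partial_x^2\psi=(\lambda^2+V)\psi,\qquad V=f\Big[s+U+\frac{(fh')'}h\Big]. \tag{2.6}$$

From now on, $\psi\sim z^{\nu+1/2}$ denotes the normalisable solution, and $[\,\cdot\,,\cdot\,]$ denotes the Wronskian. For $\lambda\notin\Sigma\equiv\frac d2\mathbb Z$, let $\psi_\lambda=e^{\lambda x}(1+O(1-z))$ be the ingoing Frobenius solution, and define

$$F(s,\lambda)=[\psi_\lambda,\psi].$$

This function is holomorphic for $\lambda\notin\Sigma$. The **spectral curve** $\mathcal C\subset\mathbb C^2$ is the closure of its zero set. It is invariant under $(s,\lambda)\to(\bar s,\bar\lambda)$.

Let $\psi_\pm$ be the continuations of $\psi$ to $z>1$, passing above and below the horizon. The function $G=-i[\psi_+,\psi_-]$ is entire on $\mathbb C^2$. In the sound channel, this follows because the Wronskian is a constant multiple of $y_+v_--v_+y_-$. The two continuations give $x$ the imaginary parts $\pm\pi/d$. Expanding $\psi$ in $\psi_{\pm\lambda}$, we find

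$$G(s,\lambda)=\frac{\sin(2\pi\lambda/d)}\lambda\,F(s,\lambda)F(s,-\lambda). \tag{2.7}$$

Up to normalisation, $1/G$ is the two-sided Wightman function of ref. [19]. By (2.7), $\mathcal C$ is a union of irreducible components of $\{G=0\}$, none of which lies in $\{\lambda\in\Sigma\}$.

We use three standard facts about analytic curves [20].

- The irreducible components are the closures of the connected components of the smooth locus.
- Distinct irreducible curves meet in a discrete set.
- A curve that projects properly onto a disc is the zero set of a monic polynomial whose coefficients are holomorphic on that disc.

## 3 The spectral curve at large frequency

### 3.1 Scaling limit near the singularity

Define

$$b=\frac d{2(d-1)},\qquad \beta=2-2b=\frac{d-2}{d-1},\qquad x_0=\frac{\pi\,e^{i\pi/d}}{d\sin(\pi/d)} .$$

The rays $\arg z=\pm\pi/d$ map to straight segments in the $x$-plane, running from $0$ to $x_0$ and from $0$ to $\bar x_0$. Near $z=\infty$, we use

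$$\xi=\lambda\int_\infty^z\frac{dz}f\simeq\frac{\lambda z^{1-d}}{d-1},\qquad E=\frac{s}{(d-1)^{2b}\lambda^\beta}. \tag{3.1}$$

As $|\lambda|\to\infty$ with $E$ bounded, eq. (2.6) tends to

$$\chi''=\big[1+W(\xi)-E\,\xi^{-2b}\big]\chi . \tag{3.2}$$

The convergence is uniform on compact sets of $\xi$ that avoid the origin and the poles of $W$.

For the channels (2.2), $W=(j^2-1)/4\xi^2$. For sound, write $V=fs+\partial_x^2g/g-f'^2/4$ with $g=\sqrt f\,h$. Since $N\simeq-\lambda^2(1+a^2/\xi^2)$ with $a^2=b(1-b)<1/4$, we obtain

$$W=\frac{g_0''}{g_0}-\frac{b^2}{\xi^2},\qquad g_0=\frac{\xi^{b+1/2}}{\xi^2+a^2}.$$

The monodromy around $\xi=\pm ia$ is trivial, because it is a limit of trivial monodromies. In all channels, $W$ is real, even and $O(\xi^{-2})$ at infinity, and $W-(j^2-1)/4\xi^2$ is bounded for $\xi>0$.

For $m=0,\pm1$, let $\chi_m$ be the solution that behaves as $\exp[-(-1)^m\xi]$ in the sector $|\arg\xi-m\pi|<\pi$. Since $[\chi_0,\chi_{\pm1}]=2$, there is an entire function $S(E)$, the Stokes multiplier, such that

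$$\chi_1-\chi_{-1}=-iS(E)\,\chi_0 . \tag{3.3}$$

**Lemma 1.** *$S(0)=2\cos(\pi j/2)\neq0$, and $S$ has infinitely many simple zeros.*

**Lemma 2.** *Let $|\lambda|\to\infty$ with $0\le\arg\lambda\le\pi/2$ and $E$ bounded, and put $c=2^\nu\Gamma(\nu+1)\lambda^{-\nu-1/2}/\sqrt{2\pi}$. Then, uniformly,*

$$G=2\lambda c^2e^{\lambda\bar x_0}\Big[S(E)e^{\lambda x_0}+e^{i\pi\nu}e^{-\lambda x_0}+o\big(e^{|{\rm Re}\,\lambda x_0|}\big)\Big]. \tag{3.4}$$

*Moreover, $F(s,-\lambda)=2\lambda c\,(1+o(1))$ for $\lambda\notin\Sigma$.*

These lemmas are proved in appendices A and B.

### 3.2 Level-crossings of the high modes

For a large positive integer $n$, set

$$\lambda_n^0=\frac{i\pi(2n+\nu+1)-\log S(0)}{2x_0},\qquad \delta=\lambda-\lambda_n^0,\qquad \sigma=\frac s{(d-1)^{2b}(\lambda_n^0)^\beta}.$$

Note that $\arg\lambda_n^0\to\pi/2-\pi/d$, which lies strictly between $0$ and $\pi/2$. For bounded $(\sigma,\delta)$, we have $E=\sigma(1+O(1/n))$, $\lambda\notin\Sigma$ and $F(s,-\lambda)\ne0$. The zeros of $G$ in such a window are therefore exactly the points of $\mathcal C$.

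By Lemma 2, $G$ divided by a non-vanishing factor converges, locally uniformly in $(\sigma,\delta)$, to

$$\frac{S(\sigma)}{S(0)}\,e^{2x_0\delta}-1 .$$

Wherever $S(\sigma)\neq0$, the zeros of this function in $\delta$ are simple. We draw two conclusions.

**(A) Continuation.** By Rouché's theorem, for small $\sigma$ there is a unique mode $\lambda_n(s)$ near $\lambda_n^0$. Fix any path from $\sigma=0$ that avoids the zeros of $S$. For all sufficiently large $n$, the mode continues along this path as a simple zero of $G(s,\cdot)$, and

$$\lambda_n(s)=\lambda_n^0-\frac1{2x_0}\log\frac{S(\sigma)}{S(0)}+o(1). \tag{3.5}$$

Now $\lambda^0_n-\lambda^0_{n-1}=i\pi/x_0$. Hence *a counter-clockwise loop around a zero of $S$ of multiplicity $m$ carries $\lambda_n$ to $\lambda_{n-m}$, through smooth points of $\mathcal C$.*

**(B) Completeness.** There are $\epsilon,r_0>0$ with the following property. Every point of $\mathcal C$ with $|\lambda|\ge r_0$ and $|s|\le\epsilon|\lambda|^\beta$ is smooth, and lies on the graph of some $\lambda_n(s)$ with $n$ large, or on its complex conjugate.

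To see this, note that the last statement of Lemma 2 and conjugation exclude ${\rm Re}\,\lambda\le0$. By conjugation again, we may take $0\le\arg\lambda\le\pi/2$. Choose $\epsilon$ so that $S$ has no zeros in a closed disc twice as large as the allowed range of $E$. Then (3.4) can vanish only if ${\rm Re}\,\lambda x_0$ is bounded. So $\lambda$ lies within a bounded distance of some $\lambda_n^0$, and there Rouché's theorem accounts for all the zeros.

## 4 Irreducibility of the spectral curve

Section 3 links the high modes to one another. We must still show that no finite set of low modes splits off.

### 4.1 Absence of algebraic components

**Lemma 3.** *For large $\Omega>0$, every point $(s,-\Omega)\in\mathcal C$ has $s=-\Omega^2-\mu_k(\Omega)$ for some $k$. Here $\mu_0<\mu_1<\cdots$ are real and continuous in $\Omega$. For each $k$, we have $\mu_k\to\infty$ and $\mu_k/\Omega\to0$ as $\Omega\to\infty$.*

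*Proof.* At $\lambda=-\Omega$, the ingoing solution decays at the horizon. By (2.1), $\mu=-s-\Omega^2$ is then an eigenvalue of the self-adjoint Sturm–Liouville operator on $L^2((0,1),h^2dz)$ with quadratic form

$$\int_0^1h^2\Big[f|\phi'|^2+\Big(U+\frac{\Omega^2z^d}f\Big)|\phi|^2\Big]dz .$$

The condition at $z=0$ is the natural one for this form. For $-\Omega\in\Sigma$, the same conclusion holds by continuity.

In the sound channel, multiply $h$ by $N(0)$. Then in every channel, $U$ is bounded and $h^2/z^{2\nu+1}$ is bounded above and below, uniformly for large $\Omega$. The spectrum is discrete and simple, and it depends continuously on $\Omega$.

Put $\ell=\Omega^{-2/(d+2)}$. Trial functions of the form $\phi_i(z/\ell)$, supported in $z<\ell$, give $\mu_k\le C_k\ell^{-2}$ by the min-max principle. For a lower bound, note that $\Omega^2z^d/f\geq\ell^{-2}$ for $z\ge\ell$. Hardy's inequality, applied to $\phi$ cut off between $\ell$ and $2\ell$, gives

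$$\int_0^\ell h^2|\phi|^2\le C\ell^2\int_0^{2\ell}h^2|\phi'|^2+C\int_\ell^{2\ell}h^2|\phi|^2 .$$

Hence $\mu_0\ge C^{-1}\ell^{-2}-C$. Finally, $\ell^{-2}=\Omega^{4/(d+2)}$, and $0<4/(d+2)<1$ for $d\ge3$. ∎

This scaling is the counterpart at imaginary momentum of the large-momentum law of ref. [21].

**Lemma 4.** *No component of $\mathcal C$ is an algebraic curve.*

*Proof.* Suppose that a component is the zero set of an irreducible polynomial, of degree $m$ in $s$.

First let $m\ge1$. At $\lambda=-\Omega$ with $\Omega$ large, the polynomial has $m$ roots that depend continuously on $\Omega$. By Lemma 3, they equal $-\Omega^2-\mu_{k_i}(\Omega)$ with fixed labels $k_i$. Their sum is a rational function of $\Omega$, and hence so is $\sum_i\mu_{k_i}$. But a rational function cannot both tend to infinity and be $o(\Omega)$. (Summing over the sheets of a component is an idea due to Schäfke; see ref. [22].)

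Now let $m=0$, so that the component is a line $\lambda=\lambda_0\notin\Sigma$. Take $s\to+\infty$, using the form (2.3) in the sound channel. Then $h>0$, and $U$ is real and uniformly bounded. Eq. (2.1) gives

$${\rm Re}\,(h^2f\bar\phi\phi')'=h^2f|\phi'|^2+h^2\Big(s+U+\frac{{\rm Re}\,\lambda_0^2}f\Big)|\phi|^2 .$$

For the normalisable solution, $|\phi|$ is therefore non-decreasing on $0<z<1-C/s$.

This solution is also ingoing. In the variable $\zeta=2\sqrt{s(1-z)/d}$, its suitably normalised Frobenius series converges locally uniformly to the Bessel function $I_{-2\lambda_0/d}(\zeta)$. The modulus of that function grows without bound as $\zeta\to\infty$, that is, away from the horizon. This contradicts the monotonicity of $|\phi|$. ∎

### 4.2 Proof of Theorem 1

*Step 1: the high modes lie on at most two components.* Apply (A) to a loop around a simple zero of $S$, which exists by Lemma 1. For every large $n$, it joins $\lambda_n$ to $\lambda_{n-1}$ within the smooth locus. All these modes thus lie on one component $\mathcal C_+$. Their conjugates lie on the conjugate component $\mathcal C_-$.

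*Step 2: there are no other components.* A smooth point belongs to only one component. By (B), any other component $\mathcal C'$ must obey

$$|\lambda|\le C(1+|s|)^{1/\beta}.$$

It then projects properly onto the $s$-plane. So it is the zero set of a monic polynomial in $\lambda$ whose coefficients are entire in $s$ and grow polynomially. By Liouville's theorem, $\mathcal C'$ is algebraic, which contradicts Lemma 4.

*Step 3: the two components coincide.* Remove from the $\lambda$-plane the discrete set where $(0,\lambda)\in\mathcal C_+$. On the remaining domain, define

$$p(\lambda)=\max\{-\log|s|:(s,\lambda)\in\mathcal C_+\},$$

with $p=-\infty$ if the fibre is empty. This function is upper semicontinuous because $\mathcal C_+$ is closed.

Suppose that the maximum at $\lambda_1$ is attained at $s_1$. Near $(s_1,\lambda_1)$, the curve is given by the roots $s^{(1)},\dots,s^{(k)}$ of a Weierstrass polynomial. Therefore

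$$p\ge-\tfrac1k\log|s^{(1)}\cdots s^{(k)}| ,$$

with equality at $\lambda_1$. The right-hand side is harmonic, so $p$ is subharmonic.

A subharmonic function that is not identically $-\infty$ equals $-\infty$ only on a polar set, and a half-line with countably many points removed is not polar [23]. Hence $\mathcal C_+$ has points over uncountably many $\lambda=-\Omega$ with $\Omega$ large. By Lemma 3 these points are real, so they also lie on $\mathcal C_-$. The intersection is uncountable, and therefore $\mathcal C_+=\mathcal C_-$.

Thus $\mathcal C$ is irreducible. Its smooth locus stays connected when the discrete set of ramification points of the projection to $s$ is removed. Any local branch $\lambda(s)$ can therefore be continued to any other. The known gapless modes of the shear, sound and diffusion channels [24] are such branches. ∎

## 5 Radii of convergence

### 5.1 Proof of Theorem 2

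Fix $R>0$. By (B) and (3.5), for $|s|\le R$ all modes of large modulus lie within $o(1)$ of the points $\lambda_n^0$ or their conjugates. So there are arbitrarily large circles $|\lambda|=r$ that contain no mode for any $|s|\le R$. The modes inside such a circle are the roots of a monic polynomial in $\lambda$, with coefficients holomorphic in $|s|<R$.

Every compact path lies in such a disc. It follows that no mode escapes to infinity along a path, and that the only singularities are algebraic branch points. In particular, the Puiseux series at the origin converge.

Suppose that a hydrodynamic series in $k=\sqrt s$ had infinite radius of convergence. Then $\{(k^2,\lambda(k)):k\in\mathbb C\}$ would be a closed analytic curve contained in $\mathcal C$, and hence equal to $\mathcal C$ by Theorem 1. It would have at most two points over each $s$, whereas $\mathcal C$ has infinitely many. So the radius is finite. The singularity on the circle of convergence is a branch point, at which the mode meets another mode and is exchanged with it.

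It remains to prove (1.1). If $r<E_*$, then $\log S$ is single-valued on $|\sigma|\le r$, and (3.5) shows that $\lambda_n$ is holomorphic there for large $n$. If $r>E_*$, the disc $|\sigma|<r$ contains a loop around a zero of $S$. By (A), this loop carries $\lambda_n$ to a different mode, so its Taylor series cannot converge on that disc.

The radius in $\sigma$ therefore tends to $E_*$. Eq. (1.1) follows from $|\lambda_n^0|\sim nd\sin(\pi/d)$ and $\mathfrak q^2=4s/d^2$. ∎

For $\mathcal N=4$ SYM theory, eq. (1.1) reads $R_n\sim\frac12\,3^{4/3}E_*\,n^{2/3}$, where $E_*$ depends on the channel. In every channel, level-crossings occur at arbitrarily large momentum.

### 5.2 An exact coefficient: the shear channel in $d=3$

Here $b=3/4$, $\beta=1/2$ and $j=2$. For $E=\pm\sqrt3/2$, eq. (3.2) is solved by $e^\xi(1+E\xi^{-1/2})$, the scaling limit of the algebraically special mode. This solution equals both $\chi_1$ and $\chi_{-1}$, so $S(\pm\sqrt3/2)=0$. We now show that $S$ has no smaller zero.

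Since $W>0$, all zeros $E_k$ of the function $Q$ of appendix A are positive. By (A.1), $S(E)=0$ implies $Q(iE)=-Q(-iE)$. Comparing moduli in the product (A.2) shows that $E$ is real. Comparing phases then gives

$$\vartheta(|E|)\equiv\sum_k\arctan\frac{|E|}{E_k}\in\frac\pi2+\pi\mathbb Z .$$

First-order perturbation theory gives $\sum_k1/E_k=-Q'(0)/Q(0)=\int_0^\infty\xi^{-3/2}\mathcal G(\xi,\xi)\,d\xi$, where $\mathcal G$ is the Green's function of $-\partial_\xi^2+1+W$. Dropping either $W$ or $1$ from this operator increases $\mathcal G$. This shows that $\mathcal G(\xi,\xi)\le\frac12\min(1,\xi)$, and so $\sum_k1/E_k\le2$.

Hence $\vartheta(\sqrt3/2)\le\sqrt3<3\pi/2$, which forces $\vartheta(\sqrt3/2)=\pi/2$. Since $\vartheta$ is increasing,

$$E_*=\frac{\sqrt3}2,\qquad R_n\sim\frac4{3^{3/4}}\sqrt n .$$

## 6 An exact level-crossing in strongly coupled $\mathcal N=4$ SYM theory

We now prove Theorem 3. Set $d=4$, $u=z^2$ and $H=2\mathfrak q^2+3u$. In this section, primes denote $\partial_u$. The master equation (2.3) for $Y=\sqrt f\,y$ is

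$$\mathcal EY\equiv H^2\Big(\frac{ufY'}{H^2}\Big)'+\Big(\frac{\mathfrak w^2}f-\mathfrak q^2+\frac{4\mathfrak q^2u}H\Big)Y=0 .$$

For any function $X$, we can write $\mathcal EY=r_1-6ur_2/H$, where

$$r_1=(ufY')'+\Big(\frac{\mathfrak w^2}f-\mathfrak q^2+2u\Big)Y-6uX,\qquad r_2=fY'+uY-HX .$$

Put $\mathfrak w=(1-i)\alpha$ and $P=(1-u)^{-i\mathfrak w/2}(1+u)^{-\mathfrak w/2}$, so that $fP'/P=\alpha(u+i)$. Choose

$$Y_\alpha=P\,(1+3i\alpha u),\qquad X=P\,\alpha(1+i\alpha u).$$

At $\mathfrak q^2=2i$, substitution gives

$$r_1=(\alpha-1)^2P\,\big[-2i+(6\alpha+2)u-3i\alpha u^2\big],\qquad r_2=(\alpha-1)^2P\,u . \tag{6.1}$$

Thus $Y_1$ is a quasinormal mode, corresponding to the solution found in ref. [1]. The *double* zero in (6.1) is what makes the point critical.

Let $Y_{\rm in}$ be the exact ingoing solution. The function $F$ is proportional to the coefficient of $\log u$ in $Y_{\rm in}$. By Green's identity, up to a non-vanishing factor,

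$$F\propto\int_0^1H^{-2}\,Y_{\rm in}\,\mathcal EY_\alpha\,du .$$

The integral is defined at $u=1$ by analytic continuation in the exponent, which removes the horizon boundary term. Expanding about the critical point,

$$F\propto J_1(\alpha-1)^2+J_2(\mathfrak q^2-2i)+\cdots,$$

where the omitted terms are multiples of $(\alpha-1)^3$, $(\alpha-1)(\mathfrak q^2-2i)$ or $(\mathfrak q^2-2i)^2$.

To compute $J_1$ and $J_2$, set $\alpha=1$, $\eta=iH=3iu-4$ and $A_k=\int_0^1P^2\eta^k\,du$. Eq. (6.1) and the relation $(\partial\mathcal E/\partial\mathfrak q^2)Y_1=-Y_1+12uX/H$ give

$$J_1=-\tfrac i3\big(A_1+7A_0+4A_{-1}+2A_{-2}+160A_{-3}\big),$$

$$J_2=-\tfrac13\big(A_0+34A_{-1}+257A_{-2}+560A_{-3}\big).$$

Integrating $(fP^2\eta^k)'$ yields the recurrence

$$kA_{k+1}+(8k+6)A_k+25kA_{k-1}=3i(-4)^k .$$

For $k=0,-1,-2$, it gives

$$A_0=\frac i2,\qquad 25A_{-2}=\frac i4-2A_{-1},\qquad 50A_{-3}=-\frac{23i}{80}-\frac65A_{-1}.$$

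The integral $A_{-1}$ cancels from both $J_1$ and $J_2$. The substitution $\zeta=(1-u)/(1+u)$ gives $A_1=-\frac32-2i-3iB$, with

$$B=\int_0^1\frac{\zeta^{-i}\,d\zeta}{1+\zeta}=\sum_{n=1}^\infty\frac{(-1)^{n-1}}{n-i},\qquad {\rm Im}\,B=\frac12-\frac\pi{2\sinh\pi}.$$

Therefore

$$J_1=\frac15+\frac i2-B,\qquad J_2=\frac i{20}.$$

Both are non-zero. Since $(\alpha-1)^2=\frac i2(\mathfrak w-1+i)^2$, the implicit function theorem gives (1.2) with $\kappa=10B-2-5i$. ∎

The crossing at $(\mathfrak q^2,\mathfrak w)=(-2i,-1-i)$ follows by conjugation.

## 7 Discussion

We have shown that the modes of each channel form a single Riemann surface. This establishes the connectedness that the reconstruction of ref. [4] requires, for the shear and sound channels of both the M2-brane and the $\mathcal N=4$ SYM theories. Theorem 2 also excludes every obstruction to convergence other than a level-crossing.

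The proof identifies what connects the modes. High modes depend on momentum through the reflection amplitude $S(E)$ at the black hole singularity, and a loop around a zero of $S$ shifts the mode number. For $d=2$, there is no curvature singularity, $\beta$ vanishes, and the exponent $4/(d+2)$ in Lemma 3 equals one. Both halves of the argument then fail, in agreement with the reducible BTZ curve of ref. [1].

Several questions remain open. We have not proved that the crossing in Theorem 3 is the nearest one on the sound sheet, so the value $\sqrt2$ of that radius still rests on the numerical work of refs. [1, 2]. Theorem 1 gives no estimate of how many hydrodynamic coefficients are needed to recover a given mode. The Maxwell field in $d=3$ has $S(0)=0$ and is not covered. Charged and higher-derivative black branes have different interiors, and would need their own versions of Lemmas 1 and 2.

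## Appendix A. The Stokes multiplier

The solution $\chi_0$ is constructed by iterating

$$\chi_0(\xi)=e^{-\xi}+\int_\xi^{\xi+\infty}\sinh(\xi'-\xi)\,\big[W(\xi')-E\xi'^{-2b}\big]\chi_0(\xi')\,d\xi' .$$

The iteration converges because $2b-1=1/(d-1)>0$. It shows that $\chi_0$ is entire in $E$. It also shows that $\chi_0$ and $\chi_0'$ have relative errors $O(|\xi|^{-1/(d-1)})$ in closed subsectors of $|\arg\xi|<\pi$. Since $W$ is even,

$$\chi_m(\xi,E)=\chi_0(e^{-im\pi}\xi,\,e^{im\pi\beta}E).$$

Let $\varphi\sim\xi^{(1+j)/2}$ be the regular solution at the origin, and set $Q(E)=[\chi_0,\varphi]$. The same rotation multiplies $\varphi$ by $e^{-im\pi(1+j)/2}$. Taking the Wronskian of (3.3) with $\varphi$ gives the relation of ref. [15],

$$S(E)Q(E)=e^{i\pi j/2}Q(e^{i\pi\beta}E)+e^{-i\pi j/2}Q(e^{-i\pi\beta}E). \tag{A.1}$$

*The value at $E=0$.* In the channels (2.2), $\varphi\propto\sqrt\xi\,I_{j/2}(\xi)$. For sound, substitution using $I_0'=I_1$ and $(\xi I_1)'=\xi I_0$ shows that

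$$\varphi\propto\frac{\sqrt\xi}{\xi^2+a^2}\,\big[(\xi^2-a^2)I_0(\xi)-\beta\xi I_1(\xi)\big].$$

Both functions grow at infinity, so $Q(0)\ne0$. Eq. (A.1) then gives $S(0)=2\cos(\pi j/2)$.

*The growth of $Q$.* For $|E|\ge1$, evaluate the Wronskian at $\xi_0=|E|^{1/2b}$. The integral equation bounds $\chi_0$ and $\chi_0'$ there by $e^{C\xi_0}$.

The function $w=\xi^{-(1+j)/2}\varphi$ obeys

$$(\xi^{1+j}w')'=\xi^{1+j}r\,w,\qquad r=1+W-\frac{j^2-1}{4\xi^2}-E\xi^{-2b}.$$

For $\xi\le\xi_0$, we have $|r|\le C|E|\xi^{\beta-2}$. The $n$-th iterate of this equation is therefore at most $(C|E|\xi^\beta)^n/(n!)^2$. Since $|E|\xi_0^\beta=\xi_0^2$, the values of $\varphi$ and $\varphi'$ at $\xi_0$ are also bounded by $e^{C\xi_0}$. So $Q$ has order at most $1/2b<1$, and Hadamard's theorem gives

$$Q(E)=Q(0)\prod_k\Big(1-\frac E{E_k}\Big). \tag{A.2}$$

*The zeros of $Q$.* The $E_k$ are the eigenvalues of (3.2) on $\xi>0$, with the positive weight $\xi^{-2b}$. They are real by Green's identity, and infinite in number by Sturm's oscillation theorem. They are also bounded below. Indeed, for large negative $E$ we have $r>0$ everywhere, so $w$ increases and $\varphi$ cannot decay.

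*The zeros of $S$.* For $E=-t<0$, the right-hand side of (A.1) is a non-vanishing real function times $\cos(\pi j/2+\vartheta(t))$, where

$$\vartheta(t)=\sum_k\arg\Big(1+\frac{te^{i\pi\beta}}{E_k}\Big),\qquad \vartheta'(t)=\sin\pi\beta\,\sum_k\frac{E_k}{|E_k+te^{i\pi\beta}|^2}.$$

Only finitely many $E_k$ are negative. Each positive $E_k$ contributes a positive term to $\vartheta$ that tends to $\pi\beta$, so $\vartheta\to\infty$. Likewise, $t^2\vartheta'(t)\to+\infty$ by Fatou's lemma. The cosine therefore has infinitely many simple zeros. Since $Q(-t)\neq0$ for large $t$, so does $S$. This proves Lemma 1. ∎

## Appendix B. Uniform asymptotics of the spectral function

We use one elementary estimate. Suppose that $\partial_\tau^2\psi=(1+r)\psi$ on a straight segment of displacement $\Delta\tau$, and that $\theta=\int|r|\,|d\tau|$ is bounded. Iterated variation of constants shows that the transfer matrix differs from the one with $r=0$ by at most

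$$C\theta\,e^{|{\rm Re}\,\Delta\tau|}. \tag{B.1}$$

Put $\tau=\lambda x$ and fix a large $L$. Write $\varepsilon=L^{-1/(d-1)}+o(1)$, where $o(1)$ refers to $|\lambda|\to\infty$ at fixed $L$. Implied constants are independent of $L$. Each estimate of a solution below also holds for its $\tau$-derivative.

*The potential.* On the interval $0<z<1$, and on the rays $\arg z=\pm\pi/d$ where $|\xi|\ge1$, we have

$$|V|\le C|f|\big(|s|+|z|^{-2}+|z|^{d-2}\big). \tag{B.2}$$

For the channels (2.2), this is immediate. For sound, $|N+\lambda^2|\le(a^2+o(1))|\lambda|^2\le|\lambda|^2/2$ on these sets. Hence $zh'/h$ and $z^2h''/h$ are bounded, and (B.2) follows.

On the rays, (B.2) gives $|V/\lambda^2|\le C(|\tau|^{-2}+|\xi|^{-2b})$. So $\theta=O(\varepsilon)$ on the part where $|\tau|\geq L$ and $|\xi|\ge L$.

*Near the boundary.* For $|\tau|\le L$, eq. (2.1) converges to the Bessel equation with regular initial data. Thus $\psi/c\to\sqrt{2\pi\tau}\,I_\nu(\tau)$.

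*The upper ray.* Here $\pi/d\le\arg\tau\le\pi/2+\pi/d$. The Bessel asymptotics and (B.1) give

$$\psi_+/c=e^\tau+ie^{i\pi\nu}e^{-\tau}+O\big(\varepsilon e^{|{\rm Re}\,\tau|}\big) \tag{B.3}$$

all the way to $|\xi|=L$.

On this ray, $\tau=\lambda x_0+\xi$ and $\arg\xi=\arg\lambda-\pi+\pi/d$. The asymptotic forms of $\chi_{-1}$ and $\chi_0$ both hold in this direction. At $|\xi|=L$, we may therefore replace $e^\xi$ by $\chi_{-1}$ and $e^{-\xi}$ by $\chi_0$, with the same error.

Now propagate from $|\xi|=L$ to $|\xi|=1$. At fixed $L$, the exact equation converges to (3.2) on this segment. By (B.1), propagation with (3.2) multiplies the error by at most $Ce^{|{\rm Re}\,\xi|}$, evaluated at the starting point. The numbers $\tau$ and $-\xi$ have the same argument, so $|{\rm Re}\,\tau|+|{\rm Re}\,\xi|=|{\rm Re}\,\lambda x_0|$. Hence, on $|\xi|=1$,

$$\psi_+/c=e^{\lambda x_0}\chi_{-1}+ie^{i\pi\nu}e^{-\lambda x_0}\chi_0+O\big(\varepsilon e^{|{\rm Re}\,\lambda x_0|}\big).$$

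*The lower ray.* Here $-\pi/d\le\arg\tau\le\pi/2-\pi/d$, so $e^\tau$ dominates uniformly. We have $\tau=\lambda\bar x_0+\xi$ and $\arg\xi=\arg\lambda+\pi-\pi/d$, and the asymptotic form of $\chi_1$ holds in this direction. The same argument gives, on $|\xi|=1$,

$$\psi_-/c=e^{\lambda\bar x_0}\big(\chi_1+O(\varepsilon)\big).$$

*The Wronskian.* The only singular point in the sector $|\arg z|\le\pi/d$, apart from $z=0$, $z=\infty$ and apparent singularities, is the horizon. We may therefore continue both expressions along the arc $|\xi|=1$ to a common point and evaluate their Wronskian there. Using $[\chi_{-1},\chi_1]=2iS$, $[\chi_0,\chi_1]=2$ and $\partial_x=\lambda\partial_\xi$, we obtain (3.4) with $O(\varepsilon)$ in place of $o(1)$. Letting $|\lambda|\to\infty$ and then $L\to\infty$ proves (3.4).

*The real interval.* For $0<z<1$ and $|\tau|\geq L$, eq. (B.2) gives $\theta\le C(L^{-1}+|\lambda|^{\beta-1})=O(\varepsilon)$. So (B.3) holds for $\psi$ up to the horizon, and

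$$F(s,-\lambda)=\lim_{x\to\infty}\lambda e^{-\tau}(\psi+\partial_\tau\psi)=2\lambda c\,\big(1+O(\varepsilon)\big).$$

This proves Lemma 2. ∎
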